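\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{\mathcal{M}_{m_0,\kappa}}
\newcommand{\ph}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal location of resources under biased movement:\\ a short proof in the 1D case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of placing a limited amount of resources in an interval so as to favor a species that drifts up the resource gradient. It amounts to minimizing a principal Robin eigenvalue with respect to a sign-changing weight which also enters the diffusion coefficient. Caubet, Deheuvels and Privat proved that, for small drift, optimal resources fill an interval whose position depends on the Robin coefficient: at the boundary, at the center or, for one critical value, anywhere. We give a short and self-contained proof of their theorem. One differential inequality for a Pr\"ufer angle reduces the problem to minimizing $\ell(s)+\ell(t)$ over a trapezoid, and the three regimes correspond to $\ell$ being concave, convex or affine. The same proof removes the smallness assumption on the drift.
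\end{abstract}

\noindent\textbf{Key words.} principal eigenvalue, indefinite weight, population dynamics, Pr\"ufer angle, bang-bang functions.

\smallskip
\noindent\textbf{AMS subject classifications.} 34L15, 34B09, 49J15.

\section{Introduction}

\subsection{The biological model}

Belgacem and Cosner \cite{BC} proposed a logistic model for a population that diffuses and also moves toward the better parts of its habitat. When the habitat is $(0,1)$, the density $u$ solves
$$
\left\{\begin{array}{ll}
\partial_t u=\partial_x(\partial_x u-\alpha u\,\partial_x m)+\lambda u(m-u) & \text{for } x\in(0,1),\\[1mm]
e^{\alpha m}(\partial_n u-\alpha u\,\partial_n m)+\beta u=0 & \text{for } x\in\{0,1\}.
\end{array}\right.
$$
The weight $m$ describes the resources, $\alpha\geq0$ is the strength of the drift, and $\beta\in[0,\infty]$ is the hostility of the boundary. The values $\beta=0$ and $\beta=\infty$ stand for Neumann and Dirichlet conditions.

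\paragraph{The principal eigenvalue.}
For smooth $m$, the population persists when $\lambda$ is above the threshold
\begin{equation}\label{eq:rayleigh}
\lambda_1^\beta(m)=\inf\left\{\frac{\int_0^1e^{\alpha m}\ph'^2+\beta\big(\ph(0)^2+\ph(1)^2\big)}{\int_0^1me^{\alpha m}\ph^2}\ :\ \ph\in \mathrm H^1(0,1),\ \int_0^1me^{\alpha m}\ph^2>0\right\}
\end{equation}
and dies out when $\lambda$ is below it. For $\beta=\infty$, one takes $\ph\in \mathrm H^1_0(0,1)$ and omits the boundary term. As in \cite{CDP}, we use \eqref{eq:rayleigh} as the definition of $\lambda_1^\beta(m)$ for bounded measurable weights. The best arrangement of resources is the one that makes this threshold smallest.

\subsection{State of the art}

\paragraph{Optimal design without drift.}
For $\alpha=0$, the question goes back to Cantrell and Cosner \cite{CC}. Lou and Yanagida \cite{LY} solved the one-dimensional Neumann problem. Under Robin conditions, the best position of a favorable interval was found in \cite{CC,HKL}. Lamboley, Laurain, Nadin and Privat \cite{LLNP} completed the picture by showing, with a two-sided rearrangement, that optimal sets are intervals. Anisotropic variants are treated by rearrangement in \cite{PPS}.

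\paragraph{Optimal design with drift.}
The theorem considered here is due to Caubet, Deheuvels and Privat \cite{CDP}, whose proof is the only one known to us. They obtain unimodality from a change of variable, a rearrangement and the equality case of P\'olya's inequality. Existence comes from Helly's theorem and a uniform Poincar\'e inequality, and the \emph{bang-bang} property from first and second order optimality conditions and a regularity argument. The optimal interval is then located by studying a transcendental equation. Their description of minimizers requires in particular $\alpha<1/2$, and they ask whether their smallness assumptions are needed \cite[Section~4]{CDP}.

\paragraph{The present approach.}
We replace these steps by one comparison for a scalar first order equation (Lemma~\ref{lem:key}) and the sign of one second derivative (Lemma~\ref{lem:gamma}). All boundary conditions are handled together, and the size of $\alpha$ plays no role.

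Several ingredients come from earlier work. The angle we use is that of Pr\"ufer \cite{P}. Reading an intermediate value of $m$ as a mixture of the extreme values, with the harmonic mean of their conductivities, is customary for two-phase problems \cite{CL,MNP}. Treating the rising and falling parts of the eigenfunction separately is in the spirit of the rearrangements of \cite{LLNP,CDP}. Our last step, on the resource constraint, follows the plan of \cite[Appendix~C]{CDP} with a different optimality condition. No result of these papers is used in the proof.

\paragraph{Outline of the article.}
Section~\ref{sec:main} states the theorem, Section~\ref{sec:proof} proves it, and Section~\ref{sec:persp} comments on the scope of the method. The standard construction of the principal eigenfunction is recalled in Appendix~\ref{app}.

\subsection{The optimal design problem and main result}\label{sec:main}

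Fix $\kappa>0$ and $m_0\in(0,1)$. Weights that agree almost everywhere are identified, and $\chi_E$ is the characteristic function of $E$. The admissible class is
$$
\cM=\Big\{m\in \mathrm L^\infty(0,1)\ :\ -1\leq m\leq\kappa,\quad \int_0^1m\leq-m_0,\quad |\{m>0\}|>0\Big\}.
$$

\noindent\textbf{Optimal design problem.} \emph{Find all the weights that achieve}
\begin{equation}\label{eq:pb}
\inf\{\lambda_1^\beta(m)\ :\ m\in\cM\}.
\end{equation}

We keep the notation of \cite{CDP} for the constants
$$
\delta^*=\frac{1-m_0}{1+\kappa},\qquad \xi^*=\frac{1-\delta^*}{2},\qquad
\bar\alpha=\frac1{1+\kappa}\ln\frac{1-\delta^*}{\kappa\delta^*},
$$
\begin{equation}\label{eq:betac}
\beta_{\alpha,\delta}=\frac{2e^{-\alpha}}{\sqrt\kappa\,\delta}\arctan\frac{e^{-\alpha(\kappa+1)}}{\sqrt\kappa},\qquad \beta_\alpha^*=\beta_{\alpha,\delta^*}.
\end{equation}
By the duplication formula for the tangent, \eqref{eq:betac} agrees with the three-case definition given there. Throughout the paper we assume only that
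\begin{equation}\label{eq:H}
\alpha\geq0,\qquad \beta\in[0,\infty],\qquad\text{and}\quad \alpha<\bar\alpha\ \text{ if }\ \beta=0.
\end{equation}
In the excluded case, some admissible weights have no positive principal eigenvalue and the problem degenerates; see \cite{CDP}.

\begin{proposition}\label{prop:eig}
For every $m\in\cM$, the number $\lambda=\lambda_1^\beta(m)$ is positive. There is a function $\ph\geq0$, $\ph\not\equiv0$, such that $\ph$ and $e^{\alpha m}\ph'$ are Lipschitz on $[0,1]$ and
\begin{equation}\label{eq:evp}
-(e^{\alpha m}\ph')'=\lambda me^{\alpha m}\ph,\qquad (e^{\alpha m}\ph')(0)=\beta\ph(0),\qquad (e^{\alpha m}\ph')(1)=-\beta\ph(1).
\end{equation}
For $\beta=\infty$, the boundary conditions are $\ph(0)=\ph(1)=0$.
\end{proposition}

\begin{theorem}[Neumann, Robin and Dirichlet cases]\label{thm}
Under \eqref{eq:H}, Problem~\eqref{eq:pb} has a solution, and every solution has the form $(\kappa+1)\chi_E-1$ with $E$ an interval.
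\begin{itemize}
\item[\rm(i)] If $\beta<\beta_\alpha^*$, the optimal intervals are exactly $(0,\delta^*)$ and $(1-\delta^*,1)$.
\item[\rm(ii)] If $\beta=\beta_\alpha^*$, they are exactly the subintervals of $(0,1)$ of length $\delta^*$.
\item[\rm(iii)] If $\beta>\beta_\alpha^*$, the optimal interval is unique. It is centered at $1/2$ and has length at most $\delta^*$. The length equals $\delta^*$ whenever
\begin{equation}\label{eq:C1}
\alpha e^\alpha\leq\sinh^2(e^\alpha\beta_\alpha^*\xi^*),
\end{equation}
and in particular whenever
\begin{equation}\label{eq:C2}
\alpha<\frac{\sinh^2(\beta_{1/2}^*\xi^*)}{1+2\sinh^2(\beta_{1/2}^*\xi^*)}.
\end{equation}
\end{itemize}
Moreover, if $\delta$ is the length of an optimal interval, then cases {\rm(i)}, {\rm(ii)} and {\rm(iii)} are respectively equivalent to $\beta<\beta_{\alpha,\delta}$, $\beta=\beta_{\alpha,\delta}$ and $\beta>\beta_{\alpha,\delta}$.
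\end{theorem}

The equality $|E|=\delta^*$ means that $\int_0^1m=-m_0$. Thus Theorem~\ref{thm} contains the Robin theorem of \cite{CDP} together with its Neumann and Dirichlet companions (Theorems 1.9, 1.8 and 1.12 of the arXiv version). In addition, the assumption $\alpha<1/2$ is dropped, and so is $\alpha<\bar\alpha$ when $\beta>0$. The explicit threshold $\beta_\alpha^*$ and the uniqueness in (iii) are obtained without \eqref{eq:C2}.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{A change of unknown}

For $m\in\cM$, set
$$
\mu(m)=\sqrt{\kappa\lambda_1^\beta(m)},\qquad \theta=\frac{m+1}{\kappa+1}.
$$
We have to minimize $\mu(m)$. Note that $0\leq\theta\leq1$ and $0<\int_0^1\theta\leq\delta^*$. Let $r=e^{\alpha(\kappa+1)}$. Since $m=\theta\kappa-(1-\theta)$, we have
\begin{equation}\label{eq:chord}
e^{\alpha(\kappa-m)}\leq\theta+(1-\theta)r,\qquad
\frac m\kappa\,e^{\alpha(m-\kappa)}\leq\theta-\frac{1-\theta}{\kappa r},
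\end{equation}
with equalities where $\theta\in\{0,1\}$. The first inequality is the convexity of the exponential, and the second follows from $1/r\leq e^{\alpha(m-\kappa)}\leq1$.

For $\mu>0$, define
$$
h(\omega)=r\sin^2\omega-\frac{\cos^2\omega}{\kappa r},\qquad
\bar\omega=\arctan\frac1{\sqrt\kappa\,r},\qquad
b_\mu=\arctan\frac{\beta e^{-\alpha\kappa}}{\mu}\in\Big[0,\frac\pi2\Big].
$$
The function $h$ is even, $h'>0$ on $(0,\pi/2)$, and $h(\bar\omega)=0$.

\begin{lemma}\label{lem:phase}
Let $m\in\cM$ and $\mu=\mu(m)$. There is a Lipschitz function $\omega:[0,1]\to[-\pi/2,\pi/2]$ such that
\begin{equation}\label{eq:phase}
\omega(0)=b_\mu,\qquad\omega(1)=-b_\mu,\qquad -\omega'\leq\mu\big(\theta+(1-\theta)h(\omega)\big)\quad\text{a.e.},
\end{equation}
with equality a.e.\ on the set where $\theta\in\{0,1\}$.
\end{lemma}

\begin{proof}
Take $\ph$ from Proposition~\ref{prop:eig} and put $\psi=\mu^{-1}e^{\alpha(m-\kappa)}\ph'$. Then
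$$
\ph'=\mu e^{\alpha(\kappa-m)}\psi,\qquad \psi'=-\mu\,\frac m\kappa\,e^{\alpha(m-\kappa)}\ph .
$$
By uniqueness for this linear system, the vector $(\ph,\psi)$ never vanishes. Since $\ph\geq0$, its polar angle $\omega$ is a Lipschitz function with values in $[-\pi/2,\pi/2]$. The boundary conditions give the values of $\omega(0)$ and $\omega(1)$; for $\beta=\infty$, observe that $\ph\geq0$ forces $\psi(0)>0>\psi(1)$. Finally,
$$
-\omega'=\frac{\psi\ph'-\ph\psi'}{\ph^2+\psi^2}
=\mu\Big(e^{\alpha(\kappa-m)}\sin^2\omega+\frac m\kappa\,e^{\alpha(m-\kappa)}\cos^2\omega\Big),
$$
and we apply \eqref{eq:chord}.
\end{proof}

Since $h$ is even, \eqref{eq:phase} is preserved by the \emph{reflection} that replaces $\theta(x)$ and $\omega(x)$ with $\theta(1-x)$ and $-\omega(1-x)$.

\subsection{The case of an interval}

Let $\gamma_\mu$ be the solution on $[0,\infty)$ of
\begin{equation}\label{eq:gamma}
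\gamma_\mu'=-\mu h(\gamma_\mu),\qquad\gamma_\mu(0)=b_\mu.
\end{equation}
It describes the angle along an initial stretch of the habitat on which $m=-1$.

\begin{lemma}\label{lem:gamma}
The function $\gamma_\mu$ takes values in $(0,\pi/2)$ on $(0,\infty)$. Moreover:
\begin{itemize}
\item[\rm(a)] if $b_\mu<\bar\omega$, then $\gamma_\mu<\bar\omega$, and $\gamma_\mu$ is increasing and strictly concave;
\item[\rm(b)] if $b_\mu=\bar\omega$, then $\gamma_\mu\equiv\bar\omega$;
\item[\rm(c)] if $b_\mu>\bar\omega$, then $\gamma_\mu>\bar\omega$, and $\gamma_\mu$ is decreasing and strictly convex.
\end{itemize}
For each $s\geq0$, the map $\mu\mapsto\gamma_\mu(s)/\mu$ is non-increasing, and it is strictly decreasing if $s>0$.
\end{lemma}

\begin{proof}
The only equilibrium of \eqref{eq:gamma} in $[0,\pi/2]$ is $\bar\omega$. Any other solution starting in $[0,\pi/2]$ moves strictly toward $\bar\omega$ and never reaches it. Together with $\gamma_\mu''=\mu^2h'(\gamma_\mu)h(\gamma_\mu)$, this proves everything except the last sentence.

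Let $c>1$. The functions $\gamma_{c\mu}$ and $\gamma_\mu(c\,\cdot)$ solve the same equation, and $b_{c\mu}\leq b_\mu$. Hence $\gamma_{c\mu}(s)\leq\gamma_\mu(cs)\leq c\gamma_\mu(s)$. The second inequality holds, strictly if $s>0$, because $\gamma_\mu$ is either non-negative and strictly concave, or positive and non-increasing.
\end{proof}

We parametrize a favorable interval by its distances $s$ and $t$ to the two ends of the habitat:
$$
m_{s,t}=(\kappa+1)\chi_{(s,1-t)}-1,\qquad (s,t)\in T=\{s,t\geq0,\ \ 1-\delta^*\leq s+t<1\}.
$$
These weights belong to $\cM$. Set
$$
\ell_\mu(s)=s+\frac{\gamma_\mu(s)}{\mu},\qquad F_\mu(s,t)=\ell_\mu(s)+\ell_\mu(t).
$$

\begin{lemma}\label{lem:interval}
For $(s,t)\in T$ and $\mu>0$, the numbers $F_\mu(s,t)-1$ and $\mu(m_{s,t})-\mu$ are both positive, both zero or both negative.
\end{lemma}

\begin{proof}
First let $\mu=\mu(m_{s,t})$. For this weight, \eqref{eq:phase} is an equality. Thus $\omega(s)=\gamma_\mu(s)$, $\omega(1-t)=-\gamma_\mu(t)$ by reflection, and $\omega'=-\mu$ on $(s,1-t)$. It follows that
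\begin{equation}\label{eq:match}
\gamma_\mu(s)+\gamma_\mu(t)=\mu(1-s-t),
\end{equation}
that is, $F_\mu(s,t)=1$. The result follows because $\mu\mapsto F_\mu(s,t)$ is strictly decreasing, by Lemma~\ref{lem:gamma} and $s+t>0$.
\end{proof}

\subsection{Every weight can be replaced by an interval}

The following lemma is the core of the proof. We move to the left end all the unfavorable material met while the eigenfunction rises, and to the right end all that is met while it falls.

\begin{lemma}\label{lem:key}
For every $m\in\cM$, there is a pair $(s,t)\in T$ with the following two properties. First, $\mu(m_{s,t})\leq\mu(m)$. Second, if equality holds, and if $\beta>0$ or $st=0$, then $m=m_{s,t}$.
\end{lemma}

\begin{proof}
Let $\mu=\mu(m)$, take $\omega$ from Lemma~\ref{lem:phase}, and set
$$
A=\{\omega\geq0\},\qquad B=\{\omega<0\},\qquad s=\int_A(1-\theta),\qquad t=\int_B(1-\theta).
$$
Then $s+t=1-\int_0^1\theta$, so $(s,t)\in T$. Recall that the positive part of a Lipschitz function $f$ satisfies $(f^+)'=f'\chi_{\{f>0\}}=f'\chi_{\{f\geq0\}}$ a.e.

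\medskip\noindent\emph{Step 1. The inequality.} Define
$$
\sigma(x)=\int_0^x(1-\theta)\chi_A,\qquad D=\gamma_\mu\circ\sigma-\omega^+.
$$
The function $D$ is Lipschitz, $D(0)=0$ and $D(1)=\gamma_\mu(s)\geq0$. By \eqref{eq:phase} and \eqref{eq:gamma},
\begin{equation}\label{eq:D}
D'\leq\mu\Big(\theta+(1-\theta)\big(h(\omega)-h(\gamma_\mu\circ\sigma)\big)\Big)\chi_A\quad\text{a.e.}
\end{equation}
On $A\cap\{D>0\}$ we have $0\leq\omega<\gamma_\mu\circ\sigma\leq\pi/2$, hence $h(\omega)<h(\gamma_\mu\circ\sigma)$. Therefore
\begin{equation}\label{eq:Dplus}
(D^+)'\leq\mu\theta\chi_A\quad\text{a.e. in }(0,1).
\end{equation}
Integration gives $\gamma_\mu(s)\leq\mu(|A|-s)$. The reflection turns $B$ into the set where the new angle is positive, so the same computation applies to $B$ and $t$. We obtain
\begin{equation}\label{eq:AB}
\ell_\mu(s)\leq|A|,\qquad\ell_\mu(t)\leq|B|.
\end{equation}
Thus $F_\mu(s,t)\leq1$, and Lemma~\ref{lem:interval} yields $\mu(m_{s,t})\leq\mu$.

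\medskip\noindent\emph{Step 2. The equality case.} If $\mu(m_{s,t})=\mu$, then $F_\mu(s,t)=1$, so equality holds in \eqref{eq:AB} and a.e.\ in \eqref{eq:Dplus}. In particular $D^+$ is non-decreasing, and $\{D\leq0\}=[0,a]$ for some $a\in[0,1]$. Equality in \eqref{eq:Dplus} gives $\theta=0$ a.e.\ on $A\cap(0,a)$. Combined with \eqref{eq:D} and the strict inequality that follows it, it gives $\theta=1$ a.e.\ on $A\cap(a,1)$. Hence $|A\cap(0,a)|=s$.

We claim that $A\cap(0,a)=(0,s)$ up to a null set. If $\beta>0$, then $\omega^+\geq\gamma_\mu\circ\sigma>0$ on $[0,a]$, so $[0,a]\subset A$. If $\beta=0$ and $st=0$, then $\ell_\mu(0)=0$ and equality in \eqref{eq:AB} show that $|A|\in\{0,1\}$. The claim follows in both cases.

So $m=-1$ on $(0,s)$ and $m=\kappa$ on the rest of $A$. By reflection, $m=-1$ on $(1-t,1)$ and $m=\kappa$ on the rest of $B$. This means that $m=m_{s,t}$.
\end{proof}

\subsection{Existence of minimizers}

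By Lemma~\ref{lem:key}, the number $\mu_*=\inf_{\cM}\mu(m)$ equals $\inf_T\mu(m_{s,t})$. Since $F_\mu>1$ on the edge $s+t=1$ of $\overline T$, Lemma~\ref{lem:interval} gives
$$
\{(s,t)\in T:\ \mu(m_{s,t})\leq\mu\}=\{(s,t)\in\overline T:\ F_\mu(s,t)\leq1\}.
$$
For $\mu>\mu_*$, these sets are nonempty, compact and nested. Any point $(s,t)$ of their intersection provides a solution $m_{s,t}$ of Problem~\eqref{eq:pb}. In particular, $\mu_*>0$.

\subsection{Optimal location of the interval: end of the proof}

From now on $\mu=\mu_*$, and we omit the index $\mu$. Call $(s,t)\in T$ \emph{optimal} if $m_{s,t}$ solves Problem~\eqref{eq:pb}. By Lemma~\ref{lem:interval}, $F\geq1$ on $T$, with equality exactly at the optimal pairs. These pairs are therefore the minimum points of $\ell(s)+\ell(t)$ on the convex set $T$.

\paragraph{Step 1. The three regimes.}
We go through the cases of Lemma~\ref{lem:gamma}.
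\begin{itemize}
\item[(a)] If $b<\bar\omega$, then $\ell$ is strictly increasing and strictly concave. The optimal pairs are the two endpoints of the edge $s+t=1-\delta^*$.
\item[(b)] If $b=\bar\omega$, then $\ell(s)=s+\bar\omega/\mu$. The optimal pairs are all the points of that edge.
\item[(c)] If $b>\bar\omega$, then $F$ is strictly convex and symmetric. There is exactly one optimal pair, and it satisfies $s=t$.
\end{itemize}
Let $m$ be any solution of Problem~\eqref{eq:pb}. The pair given by Lemma~\ref{lem:key} is optimal. We have $st=0$ in case (a), and $\beta>0$ in cases (b) and (c). The second part of that lemma thus gives $m=m_{s,t}$, so we have listed all the solutions.

\paragraph{Step 2. The threshold.}
Let $(s,t)$ be optimal and $\delta=1-s-t$. By definition, $\beta=\mu e^{\alpha\kappa}\tan b$ and $\beta_{\alpha,\delta}=(2\bar\omega/\delta)e^{\alpha\kappa}\tan\bar\omega$, where $\tan(\pi/2)=\infty$. Using \eqref{eq:match}, we get
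$$
\frac{\beta}{\beta_{\alpha,\delta}}=\frac{\gamma(s)+\gamma(t)}{2\bar\omega}\cdot\frac{\tan b}{\tan\bar\omega}.
$$
Both factors are less than $1$ in case (a), equal to $1$ in case (b), and greater than $1$ in case (c). Also, $\delta=\delta^*$ in the first two cases and $\delta\leq\delta^*$ in the third. The three cases therefore imply, respectively,
$$
\beta<\beta_{\alpha,\delta}=\beta_\alpha^*,\qquad \beta=\beta_{\alpha,\delta}=\beta_\alpha^*,\qquad \beta>\beta_{\alpha,\delta}\geq\beta_\alpha^*.
$$
Since they are exhaustive, they coincide with cases (i), (ii) and (iii) of Theorem~\ref{thm}. This also proves the last sentence of the theorem.

\paragraph{Step 3. The resource constraint in case (iii).}
Suppose that $\delta<\delta^*$. We show that \eqref{eq:C1} fails. The optimal pair $(s,s)$ satisfies $\xi^*<s<1/2$, so $\ell'(s)=0$, that is, $h(\gamma(s))=1$.

Put $k=\mu/\sqrt\kappa$ and $q=\sqrt\kappa\,r\tan\gamma$. On $(0,\infty)$ we have $q>1$ and, by \eqref{eq:gamma}, $q'=k(1-q^2)$. Hence $q(x)=\coth(kx+c)$ for some $c\geq0$. The equation $h(\gamma(s))=1$ reads $(r-1)(q(s)^2-1)=1+\kappa r^2$, so that
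$$
\sinh^2(ks+c)=\frac{r-1}{1+\kappa r^2}\leq\frac{r\ln r}{1+\kappa r}\leq\frac{r\ln r}{(1+\kappa)\,r^{\kappa/(1+\kappa)}}=\alpha e^\alpha.
$$
Here we used $r\geq1$, $r-1\leq r\ln r$, and the weighted arithmetic-geometric mean inequality. On the other hand, \eqref{eq:match} gives $\mu\delta^*>\mu\delta=2\gamma(s)>2\bar\omega$, which means that $k>e^\alpha\beta_\alpha^*$. Consequently $\sinh^2(e^\alpha\beta_\alpha^*\xi^*)<\alpha e^\alpha$, and \eqref{eq:C1} fails.

Finally, assume \eqref{eq:C2}. Then $\alpha<1/2$ and, since $\alpha\mapsto\beta_\alpha^*$ is decreasing,
$$
\alpha e^\alpha\leq\frac{\alpha}{1-2\alpha}<\sinh^2(\beta_{1/2}^*\xi^*)\leq\sinh^2(e^\alpha\beta_\alpha^*\xi^*).
$$
So \eqref{eq:C2} implies \eqref{eq:C1}, and Theorem~\ref{thm} is proved. \qed

\section{Perspectives}\label{sec:persp}

Theorem~\ref{thm} answers the question of \cite{CDP} on the size of the drift in dimension one: the description of minimizers holds as long as the optimization problem does not degenerate. In the comparison argument, the dependence of the coefficients on $m$ enters only through \eqref{eq:chord}. These inequalities say that the inverse conductivity $e^{-\alpha m}$ and the density $me^{\alpha m}$ lie below their chords on $[-1,\kappa]$. It is natural to try the same argument for other dispersal laws with this property.

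The method relies on a scalar angle and gives no information in higher dimensions. A different picture is to be expected there. For a closely related Dirichlet problem on a domain with connected boundary, regular optimal sets can exist only if the domain is a ball \cite{MNP}.

\appendix

\section{Proof of Proposition \ref{prop:eig}}\label{app}

We apply the direct method with $m$ fixed. If $\beta=0$, then $\alpha<\bar\alpha$, and integrating the second pointwise inequality in \eqref{eq:chord} gives
\begin{equation}\label{eq:neg}
\int_0^1me^{\alpha m}\leq e^{-\alpha}\big(\kappa r\delta^*-(1-\delta^*)\big)<0.
\end{equation}

The set of test functions in \eqref{eq:rayleigh} is nonempty, as one sees by approximating $\chi_{\{m>0\}}$ in $\mathrm L^2$ by functions of $C_c^\infty(0,1)$. Take a minimizing sequence with $\int_0^1me^{\alpha m}\ph_n^2=1$. Then $\ph_n'$ is bounded in $\mathrm L^2$, so $\ph_n-\ph_n(0)$ is uniformly bounded. The numbers $\ph_n(0)$ are bounded as well. This is clear for $\beta\in(0,\infty]$. For $\beta=0$, it follows from \eqref{eq:neg} and
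$$
1=\ph_n(0)^2\int_0^1me^{\alpha m}+O\big(1+|\ph_n(0)|\big).
$$
A subsequence therefore converges weakly in $\mathrm H^1$ and uniformly. By lower semicontinuity, its limit $\ph$ is a minimizer, and $\int_0^1me^{\alpha m}\ph^2=1$. Replacing $\ph$ by $|\ph|$, we may assume that $\ph\geq0$.

If the minimum were zero, $\ph$ would be a nonzero constant. This would force $\beta=0$ and $\int_0^1me^{\alpha m}>0$, contrary to \eqref{eq:neg}. Finally, the Euler--Lagrange equation is the weak form of \eqref{eq:evp}. It shows that $e^{\alpha m}\ph'$ is Lipschitz, hence so is $\ph$. For $\beta<\infty$, an integration by parts then gives the boundary conditions. \qed

\end{document}
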